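\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Universal near-optimality of first passage times\\ for predicting the last zero of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any L\'evy process drifting to infinity, and let $g$ be either the last time it is below zero or the time of its ultimate infimum. We ask how close a stopping time can be to $g$. For $L^p$ loss with $p>1$, Baurdoux and Pedraza found the best predictor of the last zero when $X$ has no positive jumps. It depends on the age of the current excursion through a free boundary. We prove that, for every L\'evy process and every non-decreasing loss, passage over a constant level is optimal up to universal constants. More precisely, for each $\lambda>2$ there is a constant $C_\lambda$ such that every stopping time $\tau$ is matched by a first passage time $T$ with
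\[
\P(|T-g|>\lambda t)\leq C_\lambda\,\P(|\tau-g|>t)\qquad\text{for all }t>0 .
\]
The constant does not depend on the process, and the statement is false for every $\lambda<2$. For a given loss, the level is explicit and does not depend on the starting point. Without positive jumps we also determine the optimal $L^p$ error for the last zero, for all $p\geq1$, within a factor of four.
\end{abstract}

\tableofcontents

\section{Introduction}

Several applied models are built around the last time a process lies on the wrong side of a level. If a L\'evy process describes the surplus of an insurance portfolio, its last passage below zero is the moment of final recovery (\citealp{CY}). In reliability, a last passage time marks the point after which a device cannot be repaired (\citealp{PR}). In credit risk, it marks the point after which a firm does not return to normal business (\citealp{EK}). Such a moment cannot be recognised when it occurs, so any decision that depends on it has to be taken at an approximating stopping time.

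\citet{Sh} proposed a family of approximation problems of this kind, including the $L^p$ prediction of the time of a maximum. Most of the known solutions concern $p=1$. Brownian motion on a bounded interval was treated by \citet{Ur}, \citet{DP} and \citet{DPS}, and transient diffusions by \citet{GHP} and \citet{GH}. For L\'evy processes, \citet{BvS} predicted the time of the ultimate supremum. \citet{BP1} predicted the last zero in the spectrally negative case, and later added an exponential horizon (\citealp{BP3}). In the infinite horizon L\'evy problems, the optimal rule is to wait until the process, or its drawdown, passes a constant level.

The picture changes for $p>1$. \citet{BP2} showed that the best predictor of the last zero of a spectrally negative process compares the position with a curve evaluated at the age of the current excursion. The curve solves a non-linear system of integral equations, and the analysis relies on scale functions. Their work raises three questions. What should one do when the process has jumps of both signs, or when the loss is not a power? How much is gained by using the age, or any other feature of the past? How accurately can the last zero be predicted at all?

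We answer the first two questions, up to universal constants, for all L\'evy processes drifting to infinity and all non-decreasing losses. The answer covers both the last zero and the time of the ultimate extremum. Theorem \ref{thm:main} shows that any stopping time can be replaced by the first passage time over a constant level. The price is a dilation of the error by an arbitrary factor $\lambda>2$ and a multiplicative constant depending only on $\lambda$. One level serves for the whole tail of the error. The critical factor $2$ is sharp. No assumption is made on moments, path variation or atoms of the L\'evy measure. Theorem \ref{thm:sn} answers the third question in the setting of \citet{BP2}: no stopping time has less than a quarter of the $L^p$ error made by stopping at once, and we give a formula for that error.

These results do not identify the exact minimiser. The constant $C_\lambda$ given by our proof is very large, and we do not treat the endpoint $\lambda=2$ or a finite horizon. As far as we know, however, there was no earlier result on predicting the last zero of a general L\'evy process, nor on predicting the time of its ultimate supremum in $L^p$ for $p\neq1$.

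The proof uses no free boundary problem. We cut the path into a bounded number of blocks and rearrange them. The aim is to turn a path that returns to zero late into one that first looks like a path that never returns. Rearrangements of increments go back to \citet{SA}. They were applied up to a last passage time by \citet{Iv}, and Lemma \ref{lem:cyclic} below is in that spirit. Our level balances the cost of waiting against the cost of stopping. Balancing is a standard source of constant-factor guarantees in inventory theory (\citealp{LPRS}) and in sequential information acquisition (\citealp{MT}). The rules obtained there are built from conditional expected costs and are not required to be first passage times.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:problem} states the results. Section \ref{sec:estimates} contains the two estimates on which the main theorem rests, and Section \ref{sec:proof} deduces the theorem from them. Section \ref{sec:examples} treats Brownian motion with drift, which shows that the factor $2$ is sharp, and spectrally negative processes. One technical proof is left to Appendix \ref{app}.

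\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a real L\'evy process with $X_0=0$ and $X_t\to\infty$ almost surely. We take it to be the canonical process with its usual filtration $(\F_t)$, and write $\T$ for the set of almost surely finite stopping times. Put
\[
\underline X_t=\inf_{r\leq t}X_r,\qquad \osc_t=\sup_{r,r'\leq t}|X_r-X_{r'}| .
\]
We use three standard facts, for which see \citet{Be}, Chapters I and VI. The first passage time of $X$ above any level has finite mean. The process $X$ is quasi-left-continuous. Unless $X$ is a compound Poisson process, $\int_0^\infty\P(X_t=z)\,\dd t=0$ for every $z\in\R$.

We treat two problems together. The observed process started from $y$ is
\begin{align*}
\text{(Z)}&\qquad Y^y_t=y+X_t, && y\in\R,\\
\text{(I)}&\qquad Y^y_t=\max\{y+X_t,\;X_t-\underline X_t\}, && y\geq0 .
\end{align*}
In both cases $Y$ is a strong Markov process, whose law from $y$ we denote by $\P_y$. The time to be predicted is
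\[
g=\sup\{t\geq0: Y_t\leq0\},\qquad \sup\emptyset=0 .
\]
In (Z) this is the last zero. In (I), with $y=0$, it is the time of the ultimate infimum of $X$. Changing the sign of $X$ turns (I) into the prediction of the time of the ultimate supremum, with $Y$ the drawdown.

In both problems $Y^y\geq y+X$, and the two processes agree until the first time they are non-positive. Moreover,
\begin{equation}\label{eq:coupling}
Y^y\leq Y^{y+z}\leq Y^y+z,\qquad z\geq0 .
\end{equation}
If $T\in\T$, the last zero of the process shifted by $T$ is $(g-T)^+$.

By a \emph{half-line} we mean a set $(a,\infty)$ with $a\geq0$ or a set $[a,\infty)$ with $a>0$. For a half-line $H$ and for $x\geq0$, let
\[
T_H=\inf\{t\geq0:Y_t\in H\},\qquad T_x=T_{(x,\infty)} .
\]
Note that $T_0\leq g$. By right-continuity and quasi-left-continuity,
\begin{equation}\label{eq:limits}
T_x\downarrow T_a\ \text{ as }x\downarrow a,\qquad T_x\uparrow T_{[a,\infty)}\ \text{ a.s.\ as }x\uparrow a .
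\end{equation}

For $s\geq0$ define
\[
f(y,s)=\P_y(g>s),\qquad \bar f(y,s)=\P(y+X_r\leq0\text{ for some }r>s).
\]
Both functions are non-increasing in each argument, and $f\leq\bar f$. They coincide in problem (Z).

\begin{lemma}\label{lem:super}
For all $y,z,s,t\geq0$ we have $f(y+z,s+t)\geq f(y,s)f(z,t)$.
\end{lemma}

\begin{proof}
Take $s'>s$ and let $\rho=\inf\{r\geq s':Y^y_r\leq0\}$. On $\{\rho<\infty\}$ we have $Y^{y+z}_\rho\leq z$ by \eqref{eq:coupling}. The strong Markov property gives $f(y+z,s+t)\geq\P(\rho<\infty)f(z,t)$. Now let $s'\downarrow s$.
\end{proof}

The next lemma is trivial in problem (Z). For problem (I) it is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cyclic}
For all $y\geq0$, $s>0$ and $\kappa>1$ we have $f(y,s)\geq(1-1/\kappa)\bar f(y,\kappa s)$.
\end{lemma}

Given $u>0$, the $i$-th \emph{block} of length $u$ is the path $(X_{(i-1)u+r}-X_{(i-1)u})_{0\leq r\leq u}$. Its final value is called its \emph{increment}. Blocks are independent and identically distributed, so permuting the first $N$ of them preserves the law of $X$. We use this in the following form. Suppose that every path in an event $E$ can be moved into an event $E'$ by some permutation of its first $N$ blocks. Then
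\begin{equation}\label{eq:perm}
\P(E)\leq N!\,\P(E').
\end{equation}

\section{Optimal prediction problem}\label{sec:problem}

A \emph{loss function} is a non-decreasing, left-continuous function $\ell:[0,\infty)\to[0,\infty)$ with $\ell(0+)=0$ that is not identically zero. Equivalently, $\ell(u)=\nu((0,u))$ for a non-zero measure $\nu$ on $(0,\infty)$ that is finite on bounded sets. For a random variable $Z\geq0$ we then have
\[
\E(\ell(Z))=\int\P(Z>t)\,\nu(\dd t).
\]
The main examples are $\ell(u)=u^p$ with $p>0$, and $\ell(u)=\I_{\{u>t\}}$, which leads to the probability of missing $g$ by more than $t$. We put
\[
V_\ell(y)=\inf_{\tau\in\T}\E_y(\ell(|\tau-g|)),\qquad \phi(y)=\E_y(\ell(g)).
\]
Since $\E_y(\ell((g-\tau)^+))=\E_y(\phi(Y_\tau))$, every stopping time has infinite risk if $\phi\equiv\infty$. We exclude this case.

\begin{thm}\label{thm:main}
For every $\lambda>2$ there is a constant $C_\lambda<\infty$ such that the following holds for every L\'evy process drifting to infinity, in each of the problems \textup{(Z)} and \textup{(I)}.
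\begin{enumerate}
\item[i)] For every loss function $\ell$ with $\phi\not\equiv\infty$ there is a half-line $H$ such that, for all starting points $y$,
\[
\E_y\big(\ell(|T_H-g|/\lambda)\big)\leq C_\lambda V_\ell(y).
\]
\item[ii)] For every starting point $y$ and every $\tau\in\T$ there is a half-line $H$ such that
\[
\P_y(|T_H-g|>\lambda t)\leq C_\lambda\,\P_y(|\tau-g|>t)\qquad\text{for all }t>0 .
\]
\end{enumerate}
If $\lambda<2$, both statements fail for Brownian motion with drift, whatever the constant.
\end{thm}

The half-line in i) is given by formula \eqref{eq:H} below. Writing $\|Z\|_p=\E_y(|Z|^p)^{1/p}$ and taking $\ell(u)=u^p$, we obtain the following.

\begin{cor}
Let $p>0$ and $\lambda>2$, and suppose that $\E_x(g^p)<\infty$ for some $x$. There is a half-line $H$ such that, from every starting point,
\[
\|T_H-g\|_p\leq\lambda\,C_\lambda^{1/p}\,\inf_{\tau\in\T}\|\tau-g\|_p .
\]
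\end{cor}

Thus one absolute constant serves for all L\'evy processes and all $p\geq1$, and it may be taken arbitrarily close to $2$ when $p$ is large.

Without positive jumps we can also evaluate the optimal error, with small constants. Let $\psi(\theta)=\log\E(e^{\theta X_1})$ and $m=\E(X_1)>0$. It is classical that $-\underline X_\infty$ is infinitely divisible with Laplace transform $m\theta/\psi(\theta)$. For $r>0$, let $S_r$ be a non-negative random variable with Laplace transform $(m\theta/\psi(\theta))^r$.

\begin{thm}\label{thm:sn}
Let $X$ be spectrally negative and consider problem \textup{(Z)}. For all $p>0$ and $x\in\R$,
\begin{equation}\label{eq:moments}
\E_x(g^p)=m^{-p}\,\E\big(((S_{p+1}-x)^+)^p\big).
\end{equation}
Starting from zero, we have for all $p\geq1$ that
\[
\frac{\|S_{p+1}\|_p}{4m}\leq\inf_{\tau\in\T}\|\tau-g\|_p\leq\|g\|_p=\frac{\|S_{p+1}\|_p}{m}.
\]
For $p=1$, the factor $1/4$ can be replaced by $a_0^2/(2+2a_0)\approx0.526$, where $a_0>0$ solves $(1+a_0)e^{-a_0}=1/2$. This constant is attained by Brownian motion with drift.
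\end{thm}

Formula \eqref{eq:moments} can be viewed as a Lagrange inversion of the Laplace transform of $g$ found by \citet{CY}. Criteria for the finiteness of these moments are due to \citet{DM}.

\section{Two estimates}\label{sec:estimates}

If Theorem \ref{thm:main} holds for some $\lambda$, it holds for all larger values. We may therefore assume that $\lambda=2+2\eta$, where $1/\eta\geq2$ is an integer. Set
\[
\eps=\frac{\eta^2}{40},\qquad c=\frac3\eps,\qquad K=2^c,\qquad M=c+\frac{2c}{\eta},\qquad n=\frac M\eps,\qquad N=\lambda n .
\]
The numbers $1/\eps$, $c$, $M=\eps n$ and $\eta n$ are integers, and $\eps\leq\eta/80$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ that depends only on $\eta$.

The cost of waiting is measured by
\[
\pi(x,t)=\P\big(\osc_{(1+\eta)t}\leq(1+\eps)x,\ X_r>-x\text{ for all }r\geq0\big),\qquad x,t>0 .
\]
This is the probability that the process started from $x$ lingers in a narrow window and never reaches zero. It is non-decreasing in $x$ and tends to $1$ as $x\to\infty$.

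The first estimate bounds the delay of a first passage time.

\begin{prop}\label{prop:delay}
For all $x,t>0$ and all starting points $y$,
\[
\P_y\big(T_x-g>(\lambda-1)t\big)\lesssim\pi(x,t)+f(x,t).
\]
\end{prop}

The second estimate is the heart of the paper. Roughly, a rule that avoids the cost of waiting at one time scale is no better than stopping at once, at every time scale.

\begin{prop}\label{prop:key}
Let $x>0$ and $\tau\in\T$, and put $F(s)=\P_x(|\tau-g|>s)$. Suppose that for some $t>0$,
\begin{equation}\label{eq:hyp}
\pi(x,t)>K\,[F(t)+f(x,t)].
\end{equation}
Then $f(x,\lambda s)\lesssim F(s)$ for all $s>0$.
\end{prop}

Dividing $X$ by $x$, we assume that $x=1$ in both proofs. Let
\[
\delta=f(\eps,0)=\P(X_r\leq-\eps\text{ for some }r),\qquad \varrho(t)=\P(\osc_t\leq1+\eps).
\]
From any position above $\eps$, the process $Y$ avoids $(-\infty,0]$ for ever with probability at least $1-\delta$. The function $\varrho$ is non-increasing, and $\varrho(t+t')\leq\varrho(t)\varrho(t')$. By Lemma \ref{lem:super},
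\begin{equation}\label{eq:descend}
f(2\eps,0)\geq\delta^2,\qquad f(3,s)\geq\delta^cf(0,s),\qquad f(3,0)\geq\delta^c .
\end{equation}
On $\{\osc_t\leq1+\eps\}$ we have $Y^1_t\leq3$. Hence the Markov property gives
\begin{equation}\label{eq:linger}
f(1,t)\geq\delta^c\varrho(t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:delay}]
Put $t'=(1+\eta)t$ and
\[
O=\int_0^{T_1}\I_{\{Y_r\geq0\}}\,\dd r,\qquad \Theta=\sup_{0\leq y\leq1}\E_y(O).
\]
For $y\geq0$, the time $T_1$ is at most the first passage time of $X$ above $1$, so $\Theta<\infty$. By the strong Markov property at the first entrance to $[0,\infty)$, we have $\E_y(O)\leq\Theta$ for every starting point.

Suppose that $T_1-g>\eta t+t'$, and take $r\in(g,g+\eta t)$. Then $Y$ lies in $(0,1]$ on $[r,r+t']$ and is positive on $[r,\infty)$. So the increments of $X$ after time $r$ belong to the event defining $\pi(1,t)$. These increments are independent of $\F_r$. Integrating over $r$ gives
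\[
\eta t\,\P_y\big(T_1-g>(\lambda-1)t\big)\leq\Theta\,\pi(1,t).
\]
This proves the claim when $\Theta\leq4t'$.

Now let $\Theta>4t'$. It is enough to show that $\pi(1,t)+f(1,t)\gtrsim1$. The Markov property at time $t'$ gives
\[
\Theta\leq t'+\Theta\sup_{0\leq y\leq1}\P_y(T_1>t').
\]
Hence there is $y\in[0,1]$ such that $Y^y\leq1$ on $[0,t']$ with probability at least $3/4$. On this event $X\leq1$ and $Y^1\leq2$ on $[0,t']$. If $\delta\leq1/2$, we intersect it with $\{X_r>-\eps\text{ for all }r\}$ and obtain $\pi(1,t)\geq1/4$. If $\delta>1/2$, then $f(1,t)\geq\frac34f(3,0)\geq\frac34\,2^{-c}$.
\end{proof}

We prove Proposition \ref{prop:key} in a series of lemmas. Until the end of this section, $Y$ starts from $1$, the time $t$ satisfies \eqref{eq:hyp}, and $s>0$ is arbitrary. We abbreviate $\pi=\pi(1,t)$ and put
\[
B=\{X_r>-1+\eps\text{ for all }r\leq s\}.
\]

\begin{lemma}\label{lem:lower}
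We have $\delta<1/2$, and
\begin{align}
2F(s)&\geq\pi\,f(2+\eps,s),\label{eq:L1}\\
2F(s)&\geq\delta^Mf(0,s),\label{eq:L2}\\
2F(s)&\geq\E\big(\I_B\,f(1+X_s,s)\big).\label{eq:L3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} and \eqref{eq:linger},
\[
\varrho(t)\varrho(\eta t)\geq\pi>2^cf(1,t)\geq(2\delta)^c\varrho(t).
\]
It follows that $\delta<1/2$ and that $\varrho(\eta t)\geq\delta^c$.

On the event defining $\pi$ we have $g=0$ and $Y_t\leq2+\eps$. The part of this event on which $\tau>t$ has probability at most $F(t)\leq\pi/2$. Thus $\P_1(\tau\leq t,\,Y_t\leq2+\eps)\geq\pi/2$. The Markov property at time $t$ now gives \eqref{eq:L1}.

Next, \eqref{eq:linger} gives $f(1,\eta t)\geq\delta^c\varrho(\eta t)\geq\delta^{2c}$. By Lemma \ref{lem:super},
\[
\pi\geq f(1,t)\geq f(1/\eta,t)\geq f(1,\eta t)^{1/\eta}\geq\delta^{2c/\eta}.
\]
Together with \eqref{eq:L1} and \eqref{eq:descend}, this yields \eqref{eq:L2}.

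For \eqref{eq:L3}, condition on $\F_s$. On $B\cap\{\tau\leq s\}$, the conditional probability that $g-\tau>s$ is at least $f(1+X_s,s)$. On $B\cap\{\tau>s\}$, the conditional probability that $g=0$, and so that $\tau-g>s$, is at least $1-\delta\geq1/2$.
\end{proof}

Now cut the path on $[0,\lambda s]$ into $N$ blocks of length $u=s/n$. Call a block \emph{irregular} if it takes a value in $(-\infty,-\eps]$, and \emph{regular} otherwise. A block is irregular with probability at most $\delta$. The event
\[
A=\{1+X_r\leq0\text{ for some }r>\lambda s\}
\]
is invariant under permutations of the $N$ blocks, and $f(1,\lambda s)\leq\P(A)$. We split the sample space into three events:
\begin{itemize}
\item[$E_0$:] there are at least $2M$ irregular blocks;
\item[$E_1$:] there are fewer than $2M$ irregular blocks, and the $n$ largest increments of regular blocks have sum at least $-1+2\eps$;
\item[$E_2$:] there are fewer than $2M$ irregular blocks, and that sum is less than $-1+2\eps$.
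\end{itemize}
We will use the following observation twice.
\begin{equation}\label{eq:sort}
\parbox{0.85\textwidth}{If $n$ regular blocks have total increment at least $-1+2\eps$, then placing them first, in decreasing order of increment, produces a path in $B$.}
\end{equation}
Indeed, the partial sums of the ordered increments form a concave sequence, so they are all at least $-1+2\eps$. Within a regular block, the path stays less than $\eps$ below its starting value.

\begin{lemma}\label{lem:E01}
We have $\P(A\cap E_0)+\P(A\cap E_1)\lesssim F(s)$.
\end{lemma}

\begin{proof}
On $A\cap E_0$, divide the blocks into two groups of size $N/2=(1+\eta)n$, each containing at least $M$ irregular blocks. One group has total increment at most $X_{\lambda s}/2$. Consider the path that starts from $0$, runs through this group, and then follows the increments of $X$ after time $\lambda s$. It is non-positive at some time not smaller than $(1+\eta)s$. If $X_{\lambda s}\leq0$, this happens at the end of the group. If $X_{\lambda s}>0$, it happens later, because $A$ occurs. The other group, which this path does not use, contains $M$ irregular blocks. By \eqref{eq:perm}, independence, Lemma \ref{lem:cyclic} and \eqref{eq:L2},
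\[
\P(A\cap E_0)\lesssim\delta^M\bar f(0,(1+\eps)s)\lesssim\delta^Mf(0,s)\lesssim F(s).
\]
For the second term, \eqref{eq:sort} and \eqref{eq:perm} give
\[
\P(A\cap E_1)\lesssim\P(A\cap B)=\E\big(\I_B\,\bar f(1+X_s,(\lambda-1)s)\big).
\]
By Lemma \ref{lem:cyclic} and \eqref{eq:L3}, this is $\lesssim F(s)$.
\end{proof}

It remains to show that $\P(E_2)\lesssim F(s)$. Put $v=(1-2\eps)/n$. Call a regular block with increment $\xi$
\[
\text{\emph{steep} if }\xi<-v,\qquad\text{\emph{slow} if }-v\leq\xi\leq1+\eps,\qquad\text{\emph{high} if }\xi>1+\eps .
\]
Let $\alpha$ and $\beta$ be the probabilities that a block is steep and slow, respectively. Let $R$ be the probability that $n$ given blocks are all regular and have total increment less than $-1+2\eps=-nv$.

On $E_2$, the smallest of the $n$ largest regular increments is less than $-v$. So all the other regular blocks are steep, and there are at least $N-2M-n\geq(1+\eta)n$ of them. Therefore
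\begin{equation}\label{eq:E2}
\P(E_2)\lesssim R\,\alpha^{(1+\eta)n},
\end{equation}
and we may assume that $\alpha>0$.

A run of $k$ steep blocks descends by more than $kv$. Taking $k=2\eps n$ gives
\begin{equation}\label{eq:deltaalpha}
\delta\geq\alpha^{2\eps n}.
\end{equation}
Similarly, Lemma \ref{lem:cyclic} shows that $f(y,s)\gtrsim\alpha^k$ whenever $k>(1+\eps)n$ and $kv\geq y\geq0$. In particular,
\begin{equation}\label{eq:steep}
f(1+4\eps,s)\gtrsim\alpha^{(1+\eta)n},\qquad f(1,s)\gtrsim\alpha^{(1+3\eps)n},\qquad f(2+\eps,s)\gtrsim\alpha^{(2+7\eps)n}.
\end{equation}
Since $f(0,s)\geq f(1+4\eps,s)$, the first of these bounds and \eqref{eq:L2} give
\begin{equation}\label{eq:L4}
F(s)\gtrsim\delta^M\alpha^{(1+\eta)n}.
\end{equation}

\begin{lemma}\label{lem:slow}
If $\alpha\leq\beta$, then $\P(E_2)\lesssim F(s)$.
\end{lemma}

\begin{proof}
Let $G$ be the event that $n$ given blocks are regular and have total increment in $[-1+2\eps,4\eps]$. We first show that $R\leq2^n\P(G)$.

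Take $n$ further independent blocks, each conditioned to be slow. On the event defining $R$, replace the steep blocks one at a time by the corresponding new blocks. Each replacement raises the total increment by at most $1+2\eps$. When all steep blocks have been replaced, the total is at least $-nv=-1+2\eps$. So at some stage the configuration belongs to $G$.

Fix $J\subset\{1,\dots,n\}$. The probability that the original blocks indexed by $J$ are steep, and that replacing them gives a configuration in $G$, equals
\[
\alpha^{|J|}\,\P(G\mid\text{the blocks indexed by }J\text{ are slow})\leq(\alpha/\beta)^{|J|}\,\P(G)\leq\P(G).
\]
Summing over $J$ gives $R\leq2^n\P(G)$.

By \eqref{eq:sort} and \eqref{eq:perm}, we have $\P(G)\lesssim\P(B\cap\{X_s\leq4\eps\})$. Hence \eqref{eq:L3} and \eqref{eq:steep} give
\[
F(s)\gtrsim R\,f(1+4\eps,s)\gtrsim R\,\alpha^{(1+\eta)n}.
\]
The claim follows from \eqref{eq:E2}.
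\end{proof}

\begin{lemma}\label{lem:fast}
If $\alpha>\beta$, then $\P(E_2)\lesssim F(s)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Consider $n$ regular blocks with negative total increment. If fewer than $M$ of them are high, then at least $n-M$ are steep or slow. This has probability $\lesssim\alpha^{n-M}$. Otherwise the negative increments add up to less than $-M$. Each of them exceeds $-\eps$, so we can select $M$ disjoint groups of blocks, each with total increment in $(-2\eps,-\eps]$. A fixed group has total increment at most $-\eps$ with probability at most $\delta$. Thus
\[
R\lesssim\alpha^{n-M}+\delta^M .
\]
In view of \eqref{eq:E2}, \eqref{eq:L4} and $M\leq\eta n/2$, it suffices to prove that
\begin{equation}\label{eq:goal}
F(s)\gtrsim\alpha^{(2+\eta/2)n}.
\end{equation}
If $\alpha\leq\delta$, this follows from \eqref{eq:L4}, because $M\leq(1-\eta/2)n$. If $\alpha>3^{-4/\eta}$, then \eqref{eq:L4} and \eqref{eq:deltaalpha} give $F(s)\gtrsim1$. We may therefore assume that $\delta<\alpha\leq3^{-4/\eta}$. A block with oscillation at most $1+\eps$ is irregular, steep or slow, so
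\begin{equation}\label{eq:rhou}
\varrho(u)\leq\delta+\alpha+\beta\leq3\alpha\leq\alpha^{1-\eta/4}.
\end{equation}

\emph{Step 2: the rule on a steep path.} Let $k=\lceil t/u\rceil$, which may exceed $N$. Let $Q$ be the event that the first $k$ blocks of length $u$ are steep, so that $\P(Q)=\alpha^k$. On $Q$ we have $X_{ku}\leq0$ and $X_{ku}\leq\underline X_{ku}+\eps$, and hence $Y_{ku}\leq1$.

Let $Q'$ be the part of $Q$ on which $1+X_r\leq\eps$ for some $r\leq ku$. On $Q'$ we have $Y_{ku}\leq2\eps$, so \eqref{eq:descend} gives $f(1,t)\geq\delta^2\P(Q')$. On $Q\setminus Q'$, the conditional probability given $\F_{ku}$ that $g=0$ is at least $1/2$. So $2F(t)\geq\P((Q\setminus Q')\cap\{\tau>t\})$. Combining these bounds with \eqref{eq:hyp} and $\delta<1/2$, we find
\begin{equation}\label{eq:Q}
\P\big(Q'\cup(Q\cap\{\tau>t\})\big)\leq\delta^{-2}[f(1,t)+F(t)]\leq\delta^{-2}\pi .
\end{equation}

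\emph{Step 3: the case $\pi<\delta^2\alpha^k/2$.} By \eqref{eq:Q} we have $\P(Q\cap\{\tau\leq t\})\geq\alpha^k/2$ and $Q'\neq Q$. The latter forces $k\leq(1+3\eps)n$, since a longer run of steep blocks descends by more than $1$. By the Markov property at time $ku$ and \eqref{eq:steep},
\[
F(s)\geq\tfrac12\alpha^kf(1,s)\gtrsim\alpha^{(2+6\eps)n}.
\]
This implies \eqref{eq:goal}.

\emph{Step 4: the case $\pi\geq\delta^2\alpha^k/2$.} By \eqref{eq:deltaalpha} and $\alpha\leq1/2$, we have $\pi\geq\alpha^{k+4\eps n+1}$. On the other hand, the interval $[0,(1+\eta)t]$ contains at least $(1+\eta)k-3$ complete blocks. Since $(1-\eta/4)(1+\eta)\geq1+\eta/2$, the bound \eqref{eq:rhou} yields
\[
\pi\leq\varrho((1+\eta)t)\leq\alpha^{(1+\eta/2)k-3}.
\]
Comparing exponents gives $\eta k/2\leq4\eps n+4\leq5\eps n$, that is, $k\leq\eta n/4$. Finally, \eqref{eq:L1} and \eqref{eq:steep} give
\[
F(s)\gtrsim\pi\,\alpha^{(2+7\eps)n}\geq\alpha^{(2+\eta/4+12\eps)n}.
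\]
As $12\eps\leq\eta/4$, this proves \eqref{eq:goal}.
\end{proof}

Lemmas \ref{lem:E01}, \ref{lem:slow} and \ref{lem:fast} together show that $f(1,\lambda s)\leq\P(A)\lesssim F(s)$. This completes the proof of Proposition \ref{prop:key}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the constants of Section \ref{sec:estimates}. Given a loss function $\ell$ with measure $\nu$, define
\begin{equation}\label{eq:H}
H=\Big\{x>0:\ \int\pi(x,t)\,\nu(\dd t)>2K\phi(x)\Big\}.
\end{equation}
The left-hand side of the inequality is non-decreasing in $x$ and tends to $\nu((0,\infty))>0$. The right-hand side is non-increasing, and tends to $0$ by dominated convergence. So $H$ is a half-line.

Fix a starting point $y$ and $\tau\in\T$, and write $L=\E_y(\ell(|\tau-g|))$. We bound the loss from stopping late and the loss from stopping early separately.

\begin{lemma}\label{lem:late}
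We have $\E_y\big(\ell((T_H-g)^+/\lambda)\big)\lesssim L$.
\end{lemma}

\begin{proof}
Let $x>0$ with $x\notin H$. Suppose that $T_x-g>\lambda t$ and $\tau-g\leq t$. Then $\tau<T_x$ and $T_x-\max\{\tau,g\}>(\lambda-1)t$. Applying Proposition \ref{prop:delay} to the process shifted by $\tau$, we get
\[
\P_y(T_x-g>\lambda t)\lesssim\P_y(\tau-g>t)+\P_y(\tau<T_x)\,[\pi(x,t)+f(x,t)].
\]
Integrate with respect to $\nu$. Since $x\notin H$ and $\int f(x,t)\,\nu(\dd t)=\phi(x)$, we obtain
\[
\E_y\big(\ell((T_x-g)^+/\lambda)\big)\lesssim L+\P_y(\tau<T_x)\,\phi(x).
\]
On $\{\tau<T_x\}$ we have $Y_\tau\leq x$. Hence the last term is at most $\E_y(\phi(Y_\tau))\leq L$.

If $H=(a,\infty)$ with $a>0$, take $x=a$. If $H=[a,\infty)$, let $x\uparrow a$ and use \eqref{eq:limits} with monotone convergence. If $H=(0,\infty)$, then $T_H\leq g$ and there is nothing to prove.
\end{proof}

\begin{lemma}\label{lem:early}
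We have $\E_y\big(\ell((g-T_H)^+/\lambda)\big)\lesssim L$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:stopnow}
\E_x(\ell(g/\lambda))\lesssim V_\ell(x)\qquad\text{for all }x\in H .
\end{equation}
Take any stopping time in $\T$, and let $F$ be the tail of its error under $\P_x$. If \eqref{eq:hyp} holds for some $t$, we integrate the conclusion of Proposition \ref{prop:key} with respect to $\nu$. Otherwise $\pi(x,t)\leq K[F(t)+f(x,t)]$ for all $t$, and \eqref{eq:H} gives
\[
2K\phi(x)<K\int F(t)\,\nu(\dd t)+K\phi(x).
\]
In this case $\E_x(\ell(g/\lambda))\leq\phi(x)\leq\int F\,\dd\nu$. This proves \eqref{eq:stopnow}.

Now let $T\in\T$ satisfy $Y_T\in H$. On $\{\tau\leq T\}$ we have $(g-T)^+\leq|\tau-g|$. On $\{\tau>T\}$, given $\F_T$, the time $\tau-T$ is a stopping time of the shifted process. Its error for that process is $|\tau-T-(g-T)^+|$, which is at most $|\tau-g|$. Hence, on $\{\tau>T\}$,
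\[
\E_y\big(\ell((g-T)^+/\lambda)\mid\F_T\big)\lesssim V_\ell(Y_T)\leq\E_y\big(\ell(|\tau-g|)\mid\F_T\big).
\]
It follows that $\E_y(\ell((g-T)^+/\lambda))\lesssim L$. If $H$ is closed, take $T=T_H$. If $H=(a,\infty)$, take $T=T_x$ with $x>a$, let $x\downarrow a$, and use \eqref{eq:limits}.
\end{proof}

Adding the two bounds and minimising over $\tau$ proves part i), with a constant that we denote by $C$.

\begin{proof}[Proof of part \textup{ii)}]
Put $F(t)=\P_y(|\tau-g|>t)$. For $s,t,\gamma>0$, apply part i) to the measure $\nu$ that puts mass $1/(F(s)+\gamma)$ at $s$ and mass $1/(F(t)+\gamma)$ at $t$. We obtain a half-line $H'=H'(s,t,\gamma)$ such that
\begin{equation}\label{eq:twopoint}
\P_y(|T_{H'}-g|>\lambda r)\leq2C(F(r)+\gamma),\qquad r\in\{s,t\}.
\end{equation}
Call a half-line $H$ \emph{prompt} if $\P_y(T_H-g>\lambda t)\leq2CF(t)$ for all $t>0$. The half-line $(0,\infty)$ is prompt, and so is any half-line containing a prompt one. Let $H^*$ be the intersection of all prompt half-lines. It is not empty, because $T_x\to\infty$ as $x\to\infty$ whereas $F(t)\to0$ as $t\to\infty$. By \eqref{eq:limits}, $H^*$ is itself prompt.

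Fix $s>0$, and let $H$ be a half-line strictly contained in $H^*$. The inequality defining promptness fails for $H$ at some $t$. For small $\gamma$, \eqref{eq:twopoint} then shows that $H'(s,t,\gamma)$ is not contained in $H$. So it strictly contains $H$.

If $H^*=[a,\infty)$, choose $H=(a,\infty)$. Then $H'\supset H^*$, so $T_{H^*}\geq T_{H'}$. Letting $\gamma\downarrow0$ in \eqref{eq:twopoint} gives
\begin{equation}\label{eq:earlytail}
\P_y(g-T_{H^*}>\lambda s)\leq2CF(s).
\end{equation}
If $H^*=(a,\infty)$, choose $H=(x,\infty)$ with $x>a$. The same argument gives \eqref{eq:earlytail} with $T_x$ in place of $T_{H^*}$, and we let $x\downarrow a$.

Since $H^*$ is prompt and satisfies \eqref{eq:earlytail} for every $s$, part ii) holds with $C_\lambda=4C$.
\end{proof}

The last assertion of Theorem \ref{thm:main} is proved in the next section.

\section{Examples}\label{sec:examples}

\subsection{Brownian motion with drift}

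Let $X_r=W_r+r$, where $W$ is a standard Brownian motion, and start from $y=0$ in either problem. The deterministic rule $\tau=t$ misses $g$ by more than $t$ only if $g>2t$. The maximal inequality for the martingale $\exp(-X_r+r/2)$ gives
\begin{equation}\label{eq:BMupper}
\P_0(|t-g|>t)\leq\bar f(0,2t)\leq e^{-t}.
\end{equation}

Now let $H$ be a half-line with endpoint $a$, and let $w>0$. Suppose first that $a\leq\sqrt w$. For any $\kappa>1$, Lemma \ref{lem:cyclic} gives
\[
\P_0(g-T_H>w)\geq f(\sqrt w,w)\geq(1-1/\kappa)\,\P(X_{\kappa w+1}\leq-\sqrt w)=e^{-\kappa w/2+o(w)}.
\]
Suppose next that $a>\sqrt w$. Consider the event that $Y$, after first reaching $\sqrt w/2$, stays within $\sqrt w/4$ of this level for a time $w$ and then never returns to zero. On this event $T_H-g>w$. By Girsanov's theorem and scaling, its probability is at least
\[
e^{-w/2-\sqrt w/4}\;\P\Big(\sup_{r\leq1}|W_r|\leq1/4\Big)\,\big(1-e^{-\sqrt w/2}\big).
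\]
Taking $w=\lambda t$, we conclude that, as $t\to\infty$,
\[
\inf_H\P_0(|T_H-g|>\lambda t)\geq e^{-\lambda t/2+o(t)}.
\]
When $\lambda<2$, the ratio of this bound to \eqref{eq:BMupper} tends to infinity. So part ii) of Theorem \ref{thm:main} fails, and part i) fails for the losses $\ell(u)=\I_{\{u>t\}}$.

\subsection{Spectrally negative processes}

We prove Theorem \ref{thm:sn}. Let $\Gamma_r$ denote a gamma variable with shape $r$ and unit rate, and let $\Phi$ be the inverse of $\psi$. We use the Wiener--Hopf factorisation in the following form (\citealp{Be}, Chapters VI and VII). At an independent exponential time of rate $q$, the process $X$ has the law of $\Gamma_1/\Phi(q)-I_q$. The two terms are independent, and $I_q$ is infinitely divisible, with no drift and with L\'evy measure
\[
\int_0^\infty t^{-1}e^{-qt}\,\P(-X_t\in\dd z)\,\dd t,\qquad z>0 .
\]
As $q\downarrow0$, these measures increase to the L\'evy measure of $-\underline X_\infty$.

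\begin{proof}[Proof of Theorem \ref{thm:sn}]
Taking $p$-th convolution powers, $X_{\Gamma_p/q}$ has the law of $\Gamma_p/\Phi(q)-I_q^{(p)}$. The variables $I_q^{(p)}$ can be constructed so that they increase to a copy of $S_p$ as $q\downarrow0$. Let $I$ be an independent copy of $-\underline X_\infty$. For almost every $t$ we have $\P_x(g>t)=\P(x+X_t<I)$. Therefore
\begin{align*}
\int_0^\infty pt^{p-1}e^{-qt}\,\P_x(g>t)\,\dd t&=\frac{\Gamma(p+1)}{q^p}\,\P\big(x+X_{\Gamma_p/q}<I\big)\\
&=\Big(\frac{\Phi(q)}q\Big)^p\,\E\int_0^{(I+I_q^{(p)}-x)^+}pz^{p-1}e^{-\Phi(q)z}\,\dd z .
\end{align*}
Let $q\downarrow0$. Since $\Phi(q)\downarrow0$ and $\Phi(q)/q\to1/m$, monotone convergence gives \eqref{eq:moments}.

Now let $p\geq1$ and start from zero. The upper bound is the error of $\tau=0$. If $\E(g^p)=\infty$, then \eqref{eq:moments} is infinite for every $x$, and every stopping time has infinite risk. So assume that $\E(g^p)<\infty$, and let $\tau$ have finite risk. Then $\E(\tau)<\infty$, and Wald's identity gives $a:=\E(X_\tau)=m\E(\tau)\geq0$.

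The right-hand side of \eqref{eq:moments} is convex in $x$. By the strong Markov property and Jensen's inequality,
\begin{equation}\label{eq:J1}
m\,\|(g-\tau)^+\|_p\geq\|(S_{p+1}-a)^+\|_p\geq m\|g\|_p-a .
\end{equation}
The same argument with $p=1$ gives $m\E((g-\tau)^+)\geq\E((S_2-a)^+)$. Since $m\E(g)=\E(S_2)$, it follows that
\begin{equation}\label{eq:J2}
m\,\E((\tau-g)^+)=a-\E(S_2)+m\,\E((g-\tau)^+)\geq\E((a-S_2)^+)\geq a-m\E(g).
\end{equation}
Adding \eqref{eq:J1} and \eqref{eq:J2}, we obtain
\begin{equation}\label{eq:J3}
\|g\|_p-\E(g)\leq\|(g-\tau)^+\|_p+\|(\tau-g)^+\|_p\leq2\|\tau-g\|_p .
\end{equation}
The two bounds for first moments also give $m\E|\tau-g|\geq\E|S_2-a|$. For $\tau=T_a$ this is an equality, which recovers the median rule of \citet{BP1}.

Next, $\psi(\theta)/(m\theta)-1$ is the Laplace exponent of a subordinator $Z$, so $S_2$ has the law of $Z_{\Gamma_2}$. Put $\mu=\E(Z_1)$, so that $m\E(g)=2\mu$. Conditioning on $\Gamma_2$ and using Jensen's inequality,
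\[
m\E|\tau-g|\geq\E|\mu\Gamma_2-a|\geq\mu\,\E|\Gamma_2-a_0|=\mu\,\frac{a_0^2}{1+a_0},
\]
because $a_0\approx1.678$ is the median of $\Gamma_2$. This is the assertion for $p=1$. For Brownian motion with drift, $Z$ is a pure drift, and equality holds with $\tau=T_{\mu a_0}$.

In particular, $\E(g)\leq2\E|\tau-g|\leq2\|\tau-g\|_p$. Together with \eqref{eq:J3}, this gives $\|g\|_p\leq4\|\tau-g\|_p$.
\end{proof}

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cyclic} for problem \textup{(I)}]
Fix $h>0$ and consider blocks of length $h$. If $X$ is a compound Poisson process, let $J$ be the largest $j$ with $y+X_{jh}\leq0$. Otherwise let $J$ be the largest $j$ with $y+X_{jh}<0$. Put $J=0$ if there is no such $j$. For $j\geq1$, the event $\{J=j\}$ is invariant under cyclic shifts of the first $j$ blocks.

On this event, repeat these $j$ blocks periodically to form a path $\widetilde X$ indexed by $\R$. It satisfies $\widetilde X_{r+jh}=\widetilde X_r+X_{jh}$, with $X_{jh}\leq0$. There is a time $r^*$ such that $\widetilde X_{r^*}\leq\widetilde X_r$ for all $r\leq r^*$. In the compound Poisson case, take a point where $\widetilde X$ attains its minimum over $[-jh,0]$. In the other case $X_{jh}<0$, and we take the first passage time of $\widetilde X$ below its infimum over $(-\infty,0]$. Every point of $r^*+jh\mathbb Z$ has the same property.

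Each of the $j$ cyclic shifts places one of these points in $(0,jh]$, and different shifts place it in different blocks. So at least $j-s/h-1$ of the shifts produce a path that equals its running infimum at some time $r\in(s,jh]$. For such a path, $Y^y$ has a zero in $[r,jh]$. Indeed, if $y+X_r\leq0$, then $Y^y_r=0$. Otherwise $y+X$ is positive on $[0,r]$, and it becomes non-positive by time $jh$. Averaging over the shifts and summing over $j>\kappa s/h$, we find
\[
f(y,s)\geq\Big(1-\frac{s+h}{\kappa s}\Big)\,\P(Jh>\kappa s).
\]

Let $h\downarrow0$ along powers of $2$. In the compound Poisson case, $\P(Jh>\kappa s)$ tends to $\bar f(y,\kappa s)$. In the other case it tends, by right-continuity, to $\P(y+X_r<0\text{ for some }r>\kappa s)$. This also equals $\bar f(y,\kappa s)$. To see this, note that $\inf_{r'\geq r}X_{r'}$ is the sum of $X_r$ and an independent copy of $\underline X_\infty$. Since the potential measure of $X$ has no atoms, $\P(y+\inf_{r'\geq r}X_{r'}=0)=0$ for almost every $r$. Letting $r$ decrease to $\kappa s$ through such values completes the proof.
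\end{proof}

\end{document}
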